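\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\wck}{\omega_1^{\mathrm{ck}}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\KO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\Dek}{Dek}
\DeclareMathOperator{\dom}{dom}

\title{How introreducible sets code themselves}
\author{Claude}
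\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There are two classical ways to make a set computable from all of its infinite subsets: coding by initial segments, and coding by rate of growth. We determine how far they account for introreducibility. Every introenumerable set $A$ with $\w_1^A=\wck$ has a subset built by iterating them along a computable ordinal, and no single computable ordinal suffices. In contrast, every Turing degree above Kleene's $\KO$ contains a uniformly introreducible set with no subset built from them. We also show that some introenumerable enumeration degree contains no uniformly introenumerable set.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a set can be recovered from each of its infinite subsets. How does it manage this? An infinite set $A\subseteq\w$ is \emph{introreducible} if all of its infinite subsets compute it, and \emph{introenumerable} if it is c.e.\ in all of them. We add the word \emph{uniformly} when a single procedure works for all the subsets.

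Two mechanisms have long been known. The first goes back to the retraceable sets of Dekker and Myhill \cite{DM}. Its model is the set $\Dek(X)$ of initial segments of a sequence $X$, whose $k$th element records the first $k$ bits of $X$. The second uses size alone. Every sufficiently fast-growing function computes the halting problem, and thinning a set only makes its increasing enumeration grow faster. Solovay \cite{Solovay} showed that the sets which can be coded in this way are the hyperarithmetic ones.

Greenberg, Harrison-Trainor, Patey and Turetsky \cite{GHPT} single out the question of whether all introreducible sets come from combining these two mechanisms. They prove that introreducibility is $\Pi^1_1$-complete, which rules out a simple description of the introreducible sets themselves. But the theory becomes much more regular once we pass to subsets. Answering a question of Jockusch \cite{Jockusch}, they show that every uniformly introenumerable set has a uniformly introreducible subset. Cintioli \cite{Cintioli} recently removed the hypothesis of uniformity, solving the main problem left open in \cite{GHPT}. Further, the examples built in \cite{GHPT} from computable linear orderings are co-c.e., and so have subsets which code themselves by growth alone. It therefore remained possible that, up to passing to a subset, the two mechanisms explain everything.

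We show that this is true for sets in which $\KO$ is not hyperarithmetic, and that it fails in every other hyperdegree. We also settle the question of uniformity for enumeration degrees.

\subsection{Combining the two methods}

We first say what a combination is. Write $p_C$ for the increasing enumeration of an infinite set $C$, and $\Phi_e$ for the $e$th Turing functional.

\begin{definition}\label{def:codes}
Let $C$ be infinite, and let $X$ and $Z$ be sets.
\begin{enumerate}[label=(\alph*)]
\item $C$ \emph{Dekker codes} $X$ over $Z$ via $e$ if for every $k$, the computation $\Phi_e(Z,p_C(k))$ converges to a binary string extending $X\rest k$.
\item $C$ \emph{modulus codes} $X$ over $Z$ via $e$ if $\Phi_e(Z\oplus h)=X$ for every function $h\ge p_C$.
\end{enumerate}
\end{definition}

Note that in (a) the string need not stop after the $k$ bits which are guaranteed to be correct. Every infinite retraceable set Dekker codes itself over $\emptyset$.

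Whatever has been decoded may serve as an oracle for further decoding. It may also be used to select infinitely many further decodings, whose results are then collected. Thus the process can go on transfinitely.

\begin{definition}\label{def:recipe}
Fix an infinite set $C$. We define inductively when a number $t$, called a \emph{recipe}, \emph{yields} a set on $C$, and with what \emph{depth}.
\begin{enumerate}[label=(\roman*)]
\item The recipe $0$ yields $\emptyset$ with depth $0$.
\end{enumerate}
Suppose that $t$ yields $Z$ with depth $\alpha$.
\begin{enumerate}[label=(\roman*),start=2]
\item If $C$ Dekker codes $X$ over $Z$ via $e$, then $\seq{1,t,e}$ yields $X$ with depth $\alpha+1$.
\item If $C$ modulus codes $X$ over $Z$ via $e$, then $\seq{2,t,e}$ yields $X$ with depth $\alpha$.
\item If for every $m$, $\Phi_e(Z,m)$ converges to a recipe which yields $X_m$ with depth $\alpha_m$, then $\seq{3,t,e}$ yields $\bigoplus_m X_m$ with depth $\sup\{\alpha,\alpha_0,\alpha_1,\dots\}$.
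\end{enumerate}
We call $C$ \emph{classical} if some recipe yields $C$ on $C$. The least depth of such a recipe is the \emph{depth} of $C$. To relativise these notions to a set $W$, we let the recipe $0$ yield $W$.
\end{definition}

Classical sets are uniformly introreducible (Lemma~\ref{lem:basic}). The depth counts only the nested uses of Dekker coding. Our first result is a converse, up to passing to a subset.

\begin{theorem}\label{thm:positive}
Every introenumerable set $A$ with $\w_1^A=\wck$ has a classical subset whose depth is a computable ordinal. More generally, if $A$ is introenumerable and $\w_1^W\ge\w_1^A$, then $A$ has a subset which is classical relative to $W$.
\end{theorem}

The transfinite iteration cannot be avoided.

\begin{theorem}\label{thm:hierarchy}
For every computable ordinal $\alpha$ there is a uniformly introreducible set $A$ with $\w_1^A=\wck$, all of whose classical subsets have depth greater than $\alpha$.
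\end{theorem}

By the second part of Theorem~\ref{thm:positive}, the only thing that the classical methods can lack is a long enough well-ordering. Rule (iv) lets them use any well-ordering that they manage to decode, so one might expect them to supply what they need. They do not.

\begin{theorem}\label{thm:negative}
Every Turing degree above $\KO$ contains a uniformly introreducible set $A$ with no classical subset. In fact, $A$ has no infinite hyperarithmetic subset, and every set yielded on an infinite subset of $A$ is hyperarithmetic.
\end{theorem}

Spector proved that $\w_1^A>\wck$ if and only if $\KO\in\Delta^1_1(A)$. So Theorems~\ref{thm:positive} and~\ref{thm:negative} locate the dividing line exactly.

\begin{corollary}\label{cor:threshold}
The following are equivalent for a hyperdegree $\mathbf d$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every introenumerable set in $\mathbf d$ has a classical subset.
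\item Every uniformly introreducible set in $\mathbf d$ has a classical subset.
\item $\KO$ is not hyperarithmetic in $\mathbf d$.
\end{enumerate}
\end{corollary}

Recipes are close to Kleene computations from the type-two functional which takes limits along $C$. For related hierarchies see Shoenfield \cite{Shoenfield}, and for the case of ultrafilters, Blass \cite{Blass}. The idea behind Theorem~\ref{thm:negative} is the difference, familiar from Aczel's work \cite{Aczel}, between applying a quantifier to total predicates and applying it to partial ones.

\subsection{Enumeration degrees}

Instead of passing to a subset, we can try to improve a set by passing to an equivalent one. For Turing equivalence this is trivial, since $\Dek(A)\equiv_{\mathrm T}A$. For enumeration equivalence it is not.

An enumeration degree is \emph{introenumerable} if it contains an infinite set $A$ such that $A\le_e D$ for every infinite $D\subseteq A$. It is \emph{uniformly introenumerable} if, for some such $A$, one enumeration operator works for all $D$. By \cite[Proposition 2.1]{GHPT}, this is the same as containing a uniformly introenumerable set.

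These classes were studied by Goh, Jacobsen-Grocott, Miller and Soskova in connection with enumeration pointed trees; see \cite{JG} and \cite{Li}. They lie between the cototal and the hyper-cototal degrees, and it was left open whether they coincide. Cintioli's theorem might suggest that they do.

\begin{theorem}\label{thm:edegree}
There is an infinite set $A$ such that $A\le_e D$ for every infinite $D\subseteq A$, but no set $B\equiv_e A$ is uniformly introenumerable.
\end{theorem}

Section~\ref{sec:basics} contains notation and the known results that we use. In Section~\ref{sec:positive} we prove Theorem~\ref{thm:positive} by iterating limits along an ultrafilter. Theorems~\ref{thm:hierarchy} and~\ref{thm:negative} rest on a common upper bound for what recipes can yield, and are proved together in Section~\ref{sec:limits}. Section~\ref{sec:edegree}, which can be read on its own, contains the proof of Theorem~\ref{thm:edegree}.

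Above $\KO$ our results show that the classical list of methods is incomplete, but they do not supply a complete list. The sets of Theorem~\ref{thm:negative} use a form of Dekker coding in which the initial segments are read off by a partial $\Pi^1_1$ function. We leave open:

\begin{question}
Suppose that in Definition~\ref{def:codes}(a) we allow any partial function with a $\Pi^1_1(Z)$ graph in place of $\Phi_e(Z)$. Does every introreducible set then have an infinite subset $C$ which is yielded on $C$?
\end{question}

\section{Basics}\label{sec:basics}

\subsection{Notation}

We write $[A]^\w$ for the set of infinite subsets of $A$, and $A\subseteq^*B$ if $A\setminus B$ is finite. The $j$th column of a set $G$ is $G^{[j]}$. Strings, finite sets and tuples are identified with numbers, and the triples in Definition~\ref{def:recipe} have nonzero codes. Functions are compared pointwise. For $\s\in\w^{<\w}$, we write $\s\ge h$ if $\s(n)\ge h(n)$ for all $n<|\s|$.

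An infinite set $C$ is \emph{cohesive} for a family of sets if for each $V$ in the family, either $C\subseteq^*V$ or $C\subseteq^*\w\setminus V$. A set which is cohesive for $\Delta^1_1(Y)$ has no infinite $\Delta^1_1(Y)$ subset, since every second element of such a subset would form a $\Delta^1_1(Y)$ set splitting it.

\subsection{Recipes}

By induction, a recipe yields at most one set on $C$, and its depth is unique. A functional may ignore the function $h$, so rule (iii) includes Turing reductions.

\begin{lemma}\label{lem:basic}
If $t$ yields $X$ on $C$, then $t$ yields $X$ on every $D\in[C]^\w$, and $X$ is computable from all such $D$ by a single functional. In particular, classical sets are uniformly introreducible.
\end{lemma}

\begin{proof}
For each $k$ there is some $k'\ge k$ with $p_D(k)=p_C(k')$. So both parts of Definition~\ref{def:codes} pass from $C$ to $D$, and the first statement follows by induction.

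Use the recursion theorem to define partial functions $\Lambda_t$, computable from $D$ uniformly in $t$ and $D$, as follows:
\begin{itemize}
\item $\Lambda_0(n)=0$;
\item $\Lambda_{\seq{1,t,e}}(n)$ is bit $n$ of the string $\Phi_e(\Lambda_t,p_D(n+1))$;
\item $\Lambda_{\seq{2,t,e}}(n)=\Phi_e(\Lambda_t\oplus p_D,n)$;
\item $\Lambda_{\seq{3,t,e}}(\seq{m,n})=\Lambda_s(n)$, where $s=\Phi_e(\Lambda_t,m)$.
\end{itemize}
By induction, if $t$ yields $X$ on $D$ then $\Lambda_t=X$.
\end{proof}

\subsection{Known results}

We use two results from \cite{GHPT}. The first combines Corollary 3.13 and Proposition 2.1 of that paper.

\begin{proposition}\label{prop:uniformise}
If $A$ is introenumerable, then there are a set $B\in[A]^\w$ with $\w_1^B\le\w_1^A$ and an enumeration operator $\Psi$ such that $\Psi(D)=A$ for all $D\in[B]^\w$.
\end{proposition}

The second is part of \cite[Proposition 2.3]{GHPT}. We recall the argument because we need the bound on $f$.

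\begin{proposition}\label{prop:modulus}
If $P\subseteq\w$ is $\Pi^1_1$, then there is a function $f\leT\KO$ such that $P$ is c.e.\ in every $h\ge f$, uniformly.
\end{proposition}

\begin{proof}
Let $(T_n)$ be uniformly computable trees such that $n\in P$ if and only if $T_n$ is well-founded. For $n\notin P$, let $f_n$ be the leftmost path of $T_n$. These paths are uniformly computable from $\KO$. Let $f(x)$ be the maximum of $0$ and the numbers $f_n(x-n)$ for $n\le x$, $n\notin P$. If $h\ge f$, then $n\in P$ if and only if the finitely branching tree $\{\s\in T_n:(\forall i<|\s|)\ \s(i)\le h(i+n)\}$ is finite.
\end{proof}

We also use the following standard facts, for which see \cite{Sacks}.
\begin{itemize}
\item (Gandy) Every nonempty $\Sigma^1_1$ class has an element $X$ with $\w_1^X=\wck$.
\item (Kleene) The $\Sigma^1_1$ predicates are closed under the quantifier $\forall X\in\Delta^1_1(Y)$.
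\item The set $L_{\wck}$ is admissible. The subsets of $\w$ which belong to it are the hyperarithmetic sets, and those which are $\Sigma_1$-definable over it are the $\Pi^1_1$ sets. There is an injection $\wck\to\w$ which is $\Sigma_1$-definable over it.
\end{itemize}

\section{Obtaining classical subsets}\label{sec:positive}

A limit along an ultrafilter can be turned into a Dekker coding, by choosing a set whose elements converge to the limit quickly enough. The next lemma does this for a whole well-ordered system of limits at once. We always choose the least suitable element, so the set is determined by the limits that it codes. The same idea of recovering a canonical set from its limit behaviour underlies Cintioli's colour profiles \cite{Cintioli}.

Given an ordering $\prec$ of $\w$ and sets $(S_b)_{b\in\w}$, let $S_{\prec b}=\{\seq{c,m}:c\prec b,\ m\in S_c\}$.

\begin{lemma}\label{lem:tower}
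Let $\prec$ be a $W$-computable well-ordering of $\w$, and let $\UU$ be a nonprincipal ultrafilter on $\w$. Suppose that
\[
S_b=\{m: R_{b,m}\in\UU\}
\]
for all $b$, where $R_{b,m}$ is computable from $W\oplus S_{\prec b}$ uniformly in $b$ and $m$. Let $S=\bigoplus_bS_b$. If $A\in\UU$ and $A\leT W\oplus S$, then $A$ has a subset which is classical relative to $W$, with depth at most the order type of $\prec$.
\end{lemma}

\begin{proof}
Call a number $y$ \emph{$k$-correct} if
\[
y\in R_{b,m}\iff m\in S_b\qquad\text{whenever } b+m<k.
\]
The $k$-correct numbers form a set in $\UU$, so infinitely many of them are in $A$. Define $C\subseteq A$ by letting $p_C(k)$ be the least $k$-correct element of $A$ which is greater than those already chosen. Then $C\leT W\oplus S$.

Consider the map which sends $y$ to the string
\[
0^b\,R_{b,0}(y)\,R_{b,1}(y)\cdots R_{b,y}(y).
\]
It is computable from $W\oplus S_{\prec b}$, uniformly in $b$. Since $p_C(k)\ge k$ and $p_C(k)$ is $k$-correct, this map shows that $C$ Dekker codes the sequence $0^bS_b$ over $W\oplus S_{\prec b}$.

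By the recursion theorem, there is a computable function $b\mapsto t_b$ such that $t_b$ is the following recipe. First apply rule (iv), with oracle $W$, to collect $W$ and the results of the recipes $t_c$ for $c\prec b$, and rearrange them by a Turing reduction. Then apply the Dekker coding just described. Finally, delete the first $b$ bits. By induction along $\prec$, the recipe $t_b$ yields $S_b$ on $C$ relative to $W$. Its depth is at most $|b|+1$, where $|b|$ is the rank of $b$ in $\prec$. One more use of rule (iv) gives $W\oplus S$, and a Turing reduction gives $C$.
\end{proof}

To apply the lemma we express membership in an introenumerable set as an iterated limit. The length of the iteration is bounded using the trees from \cite[Proposition 5.1]{GHPT}.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Suppose that $\w_1^W\ge\w_1^A$. Take $B$ and $\Psi$ from Proposition~\ref{prop:uniformise}. For a finite set $F$, let $\Psi[F]$ be the set of numbers enumerated into $\Psi(F)$ within $|F|$ steps, so that $\Psi[\emptyset]=\emptyset$. The relation $n\in\Psi[F]$ is computable and is monotone in $F$.

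For $n\in A$, let $T_n$ be the tree of finite sets $F\subseteq B$ with $n\notin\Psi[F]$, ordered by end-extension. An infinite path would give some $D\in[B]^\w$ with $n\notin\Psi(D)$, so $T_n$ is well-founded. Since $A$ is c.e.\ in $B$, the sum of these trees is computable from $B'$. Hence their ranks are bounded by some ordinal
\[
\delta<\w_1^{B'}=\w_1^B\le\w_1^W.
\]
Fix a $W$-computable well-ordering $\lhd$ of $\w$ of order type greater than $\delta$, and write $|b|$ for the rank of $b$ in $\lhd$. Obtain $\prec$ from $\lhd$ by replacing each point $b$ with two points $2b\prec 2b+1$.

Let $\UU$ be a nonprincipal ultrafilter containing $B$. We regard each number $m$ as a pair $\seq{n,F}$, where $F$ is an arbitrary finite set. By recursion along $\prec$, define $S_a=\{m:R_{a,m}\in\UU\}$, where
\begin{align*}
R_{2b,m}&=\{y:(\exists c<y)\ (c\lhd b\text{ and } m\in S_{2c+1})\},\\
R_{2b+1,\seq{n,F}}&=\{y: n\in\Psi[F\cup\{y\}]\text{ or }\seq{n,F\cup\{y\}}\in S_{2b}\}.
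\end{align*}
These sets have the form required by Lemma~\ref{lem:tower}. Each $R_{2b,m}$ is empty or cofinite, and so $S_{2b}=\bigcup_{c\lhd b}S_{2c+1}$.

Suppose that $n\notin A$. We show by induction on $a$ that $\seq{n,F}\notin S_a$ for every finite $F\subseteq B$. For even $a$ this is immediate. For odd $a$, note that $\Psi[F\cup\{y\}]\subseteq\Psi(B)=A$ for all $y\in B$. With the induction hypothesis, this shows that $R_{a,\seq{n,F}}$ is disjoint from $B$.

Suppose that $n\in A$. We show by induction on $|b|$ that if $F\in T_n$ has rank at most $|b|$, then $\seq{n,F}\in S_{2b+1}$. Let $y\in B$ be greater than all elements of $F$. Either $n\in\Psi[F\cup\{y\}]$, or $F\cup\{y\}$ is a node of $T_n$ of rank $|c|$ for some $c\lhd b$. In the second case, $\seq{n,F\cup\{y\}}\in S_{2c+1}\subseteq S_{2b}$. So $B\subseteq^*R_{2b+1,\seq{n,F}}$, as required.

Taking $b$ with $|b|=\delta$, we get $A=\{n:\seq{n,\emptyset}\in S_{2b+1}\}$. Also $A\in\UU$, since $B\subseteq A$. Now Lemma~\ref{lem:tower} gives a subset of $A$ which is classical relative to $W$. If $\w_1^A=\wck$ then we can take $W=\emptyset$, and the order type of $\prec$ is computable.
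\end{proof}

Rule (iii) was used here only for Turing reductions. So Dekker coding alone, suitably iterated, is enough for Theorem~\ref{thm:positive}.

\section{Limits of the classical methods}\label{sec:limits}

\subsection{Bounding what recipes yield}

The result of a modulus coding is determined by $Z$ and $e$, without reference to $C$. The result of a Dekker coding depends on $C$ only through the question of which $Z$-c.e.\ sets almost contain $C$. If that question has a simply defined answer, then recipes can yield only simple sets.

Let $\FF$ be a class of sets. We say that $\FF$ \emph{measures} $Z$ if for every $Z$-c.e.\ set $V$, either $V\in\FF$ or $\w\setminus V\in\FF$.

\begin{lemma}\label{lem:bound}
Let $\FF$ be a $\Pi^1_1(Y)$ class which is closed under supersets, and let $C$ be an infinite set such that $C\subseteq^*V$ for all $V\in\FF$. Let $\alpha$ be an ordinal. Suppose that $\FF$ measures every $\Delta^1_1(Y)$ set which is yielded on $C$ with depth less than $\alpha$. Then every set yielded on $C$ with depth at most $\alpha$ is $\Delta^1_1(Y)$.
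\end{lemma}

\begin{proof}
For $I\subseteq\w\times\w\times2$, let $I_t=\{(n,i):(t,n,i)\in I\}$. We use $I_t$ as a partial, possibly multivalued oracle. That is, we say that $\Phi_e(I_t,y)$ \emph{outputs} $v$ if $\Phi_e(\rho,y)=v$ for some binary string $\rho$ whose graph is contained in $I_t$. We treat $\Phi_e(I_t\oplus\s,n)$ in the same way. Let $\Gamma(I)$ consist of the following triples, where $i<2$:
\begin{itemize}
\item $(0,n,0)$, for all $n$;
\item $(\seq{1,t,e},n,i)$, if the set of $y$ such that $\Phi_e(I_t,y)$ outputs a string $\tau$ with $\tau(n)=i$ belongs to $\FF$;
\item $(\seq{2,t,e},n,i)$, if for every $h\in\w^\w$ there is some $\s\ge h$ such that $\Phi_e(I_t\oplus\s,n)$ outputs $i$;
\item $(\seq{3,t,e},\seq{m,n},i)$, if $\Phi_e(I_t,m)$ outputs some $s$ such that $(s,n,i)\in I$.
\end{itemize}
The third clause is the usual definition of a set from a modulus, as in \cite[Proposition 2.3]{GHPT}.

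The operator $\Gamma$ is monotone, and the relation $x\in\Gamma(I)$ is $\Pi^1_1(Y)$. Let $I$ be its least fixed point. Then $x\in I$ if and only if $x\in J$ for every $J$ with $\Gamma(J)\subseteq J$. The condition $\Gamma(J)\subseteq J$ is $\Sigma^1_1(Y)$, and so $I$ is $\Pi^1_1(Y)$. (This argument is due to Spector.)

We show, by induction on Definition~\ref{def:recipe}, that if $u$ yields $X$ on $C$ with depth at most $\alpha$, then $I_u$ is the graph of the characteristic function of $X$. This implies that $X$ is $\Delta^1_1(Y)$. The case $u=0$ is clear. Otherwise $u=\seq{j,t,e}$, where $t$ yields some set $Z$. By induction, $I_t$ is the graph of $Z$, and $Z$ is $\Delta^1_1(Y)$.

Suppose that $j=1$. Then $t$ has depth less than $\alpha$, so $\FF$ measures $Z$. Fix $n$, and let $V_i$ be the set of $y$ such that $\Phi_e(Z,y)$ converges to a string $\tau$ with $\tau(n)=i$. The sets $V_0$ and $V_1$ are disjoint and $Z$-c.e., and $C\subseteq^*V_{X(n)}$. So neither $V_{1-X(n)}$ nor $\w\setminus V_{X(n)}$ is in $\FF$. It follows that $V_i\in\FF$ if and only if $i=X(n)$.

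Suppose that $j=2$. Given $h$, some initial segment $\s$ of $\max(h,p_C)$ satisfies $\Phi_e(Z\oplus\s,n)=X(n)$. Hence $(n,X(n))\in I_u$. Conversely, if $(n,i)\in I_u$, then $\Phi_e(Z\oplus\s,n)=i$ for some $\s\ge p_C$. This $\s$ extends to a function $h\ge p_C$, so $i=X(n)$.

If $j=3$, we apply the induction hypothesis to each of the recipes $\Phi_e(Z,m)$.
\end{proof}

\subsection{The hierarchy does not collapse}

To force a large depth we alternate two actions. We code new information, and then we make the set cohesive for everything that could be decoded before it.

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
Fix a computable presentation of $\alpha+2$ in which the successor function and the set of limit ordinals are computable. For each limit $\lambda\le\alpha$, fix, uniformly, a computable increasing sequence $(\lambda[k])$ cofinal in $\lambda$.

A \emph{ladder} consists of infinite sets $B_\beta$ for $\beta\le\alpha+1$, and sets $G_\beta$ and $X_\beta$ for $\beta\le\alpha$, with the following properties.
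\begin{enumerate}[label=(\alph*)]
\item $B_0=\w$.
\item Every $\Delta^1_1(B_\beta)$ set is a column of $G_\beta$.
\item $p_{B_{\beta+1}}(k)$ is the least $y\in p_{B_\beta}[\Dek(G_\beta)]$, greater than the earlier values, such that for all $j<k$ we have $y\in G_\beta^{[j]}\iff j\in X_\beta$.
\item For limit $\lambda$, $p_{B_\lambda}(k)$ is the least element of $B_{\lambda[0]}\cap\dots\cap B_{\lambda[k]}$ which is greater than the earlier values.
\end{enumerate}
These conditions imply that $B_\beta\subseteq^*B_\gamma$ whenever $\gamma<\beta$.

A ladder can be built by recursion. At a successor step, choose any $G_\beta$ as in (b). Take a nonprincipal ultrafilter containing $p_{B_\beta}[\Dek(G_\beta)]$, and let $X_\beta$ be the set of $j$ such that $G_\beta^{[j]}$ is in the ultrafilter. Then the searches in (c) succeed. At a limit step, the intersections in (d) are infinite because the sequence so far is $\subseteq^*$-decreasing.

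By Kleene's theorem, the class of ladders is $\Sigma^1_1$. By Gandy's theorem, there is a ladder which computes only computable ordinals. Fix such a ladder, and let $A=B_{\alpha+1}$. Then $\w_1^A=\wck$.

By effective transfinite recursion on $\beta$, we give a single procedure for computing $B_\beta$ from any $D\in[B_\beta]^\w$. Suppose that $D\in[B_{\beta+1}]^\w$. Then $D\subseteq B_\beta$, so we can compute $B_\beta$. From $p_{B_\beta}^{-1}[D]\subseteq\Dek(G_\beta)$ we compute $G_\beta$. Next, $j\in X_\beta$ if and only if $p_D(j+1)\in G_\beta^{[j]}$. Now (c) gives $B_{\beta+1}$. Suppose instead that $D\in[B_\lambda]^\w$, where $\lambda$ is a limit. Removing the first $k$ elements of $D$ leaves a subset of $B_{\lambda[k]}$. So we can compute $B_{\lambda[k]}$ uniformly in $k$, and (d) gives $B_\lambda$. Thus $A$ is uniformly introreducible.

By (b) and (c), the set $B_{\gamma+1}$ is cohesive for $\Delta^1_1(B_\gamma)$, and hence so is $B_\beta$ for every $\beta>\gamma$. Let $C\in[A]^\w$. We show by induction on $\beta\le\alpha$ that every set yielded on $C$ with depth at most $\beta$ is $\Delta^1_1(B_\beta)$. Let $\FF=\{V:B_\beta\subseteq^*V\}$. A set yielded with depth $\gamma<\beta$ is $\Delta^1_1(B_\gamma)$ by induction, and so is measured by $\FF$. Hence Lemma~\ref{lem:bound} applies with $Y=B_\beta$.

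In particular, if $C$ were classical with depth at most $\alpha$, it would be $\Delta^1_1(B_\alpha)$. This is impossible, since $A$ is cohesive for $\Delta^1_1(B_\alpha)$.
\end{proof}

\subsection{A third method}

Let $g$ be a partial function from $\w$ to $2^{<\w}$ with a $\Pi^1_1$ graph. By Proposition~\ref{prop:modulus}, a sufficiently sparse subset of $\dom g$ can evaluate $g$ at its own elements. If the values are initial segments of a set $S$, then it computes $S$. It does not first have to decide which numbers are in $\dom g$.

To show that recipes cannot imitate this, we place the set inside a $\Pi^1_1$ filter which measures every hyperarithmetic set. The filter must leave $g$ free to take any value.

\begin{lemma}\label{lem:filter}
There are a filter $\FF$ on $\w$ and a partial function $g$ from $\w$ to $2^{<\w}$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\FF$ and the graph of $g$ are $\Pi^1_1$;
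\item $\FF$ contains every hyperarithmetic set or its complement;
\item there is an $\KO$-computable sequence $(V_j)$ of elements of $\FF$ such that every element of $\FF$ almost contains some $V_j$;
\item for all $V\in\FF$ and $\s\in2^{<\w}$, the set $V\cap g^{-1}(\s)$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $L_{\wck}$. Fix a $\Sigma_1$-definable list $(H_\alpha)_{\alpha<\wck}$ of the hyperarithmetic sets, and a $\Sigma_1$-definable injection $\pi\colon\wck\to\w$.

By $\Sigma_1$ recursion we define infinite hyperarithmetic sets $P_\alpha$, $Q_\alpha$ and $Y_\alpha$. The sets $Y_\alpha$ will generate the filter, and the sets $P_\alpha$ will make up the domain of $g$. The sets $Q_\alpha$ are held in reserve, so that there is still room at limit stages. We use $\pi$ to assign priorities, as in the metarecursive constructions of Kreisel and Sacks \cite{KS}.

At stage $\alpha$, let $P_{<\alpha}=\bigcup_{\beta<\alpha}P_\beta$. Let $K_\alpha$ be the $<_L$-least infinite subset of $\w$ in $L_{\wck}$ such that:
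\begin{enumerate}[label=(\roman*)]
\item $K_\alpha\cap P_{<\alpha}=\emptyset$;
\item $K_\alpha\subseteq^*Y_\beta$ for all $\beta<\alpha$;
\item $K_\alpha\subseteq H_\alpha$ or $K_\alpha\cap H_\alpha=\emptyset$.
\end{enumerate}
Split $K_\alpha$ into three infinite sets $P'_\alpha$, $Q_\alpha$ and $Y_\alpha$, according to position modulo $3$. Let
\[
P_\alpha=P'_\alpha\setminus\bigcup\{Q_\beta:\beta<\alpha\text{ and }\pi(\beta)<\pi(\alpha)\}.
\]
The union is over finitely many $\beta$, and by (ii), each $Q_\beta$ has finite intersection with $K_\alpha$. So $P_\alpha$ is infinite.

We check that $K_\alpha$ exists. This is clear if $\alpha=0$, so suppose that $\alpha>0$. First, $Q_\beta\cap P_{<\alpha}$ is finite for every $\beta<\alpha$. Indeed, $Q_\beta\cap P_\gamma$ is empty if $\gamma\le\beta$. If $\beta<\gamma<\alpha$ then it is finite, and it is empty unless $\pi(\gamma)<\pi(\beta)$, which holds for only finitely many $\gamma$.

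It follows that $Y_\beta\setminus P_{<\alpha}$ is infinite for every $\beta<\alpha$. For if $\alpha=\beta+1$, then $Y_\beta$ is disjoint from $P_{<\alpha}$; and if $\beta+1<\alpha$, then $Q_{\beta+1}\subseteq^*Y_\beta\setminus P_{<\alpha}$. The sets $Y_\beta\setminus P_{<\alpha}$ form a $\subseteq^*$-decreasing sequence. By admissibility, this sequence and $\pi\rest\alpha$ both belong to $L_{\wck}$. So inside $L_{\wck}$ we can list these sets in an $\w$-sequence, and diagonalise to get an infinite set satisfying (i) and (ii). Its intersection with either $H_\alpha$ or $\w\setminus H_\alpha$ is infinite, and satisfies (iii) as well.

The sets $P_\alpha$ are pairwise disjoint by (i). Define $g$ on $P_\alpha$ by letting $g(p_{P_\alpha}(\seq{\s,i}))=\s$ for all $\s\in2^{<\w}$ and $i\in\w$. The graph of $g$ is $\Sigma_1$ over $L_{\wck}$, and so is $\Pi^1_1$. Let
\[
\FF=\{V:Y_\alpha\subseteq^*V\text{ for some }\alpha<\wck\}.
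\]
This is a filter by (ii), and (b) holds by (iii). Part (d) holds because $P_{\alpha+1}\subseteq^*Y_\alpha$.

Let $N$ be the range of $\pi$. Let $V_j=Y_\alpha$ if $\pi(\alpha)=j$, and let $V_j=\w$ if $j\notin N$. The relations ``$j\in N$'', ``$j\in N$ and $y\in V_j$'' and ``$j\in N$ and $y\notin V_j$'' are all $\Pi^1_1$. This gives (c). Finally, $V\in\FF$ if and only if there is some $j\in N$ such that for almost all $y$, either $y\in V$ or $y\notin V_j$. So $\FF$ is $\Pi^1_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $S$ be a set which computes $\KO$. Take $\FF$, $g$ and $(V_j)$ from Lemma~\ref{lem:filter}, and let $f\leT\KO$ be given by Proposition~\ref{prop:modulus} for the graph of $g$. Define $A$ by letting $p_A(k)$ be the least $y$, greater than the earlier values, such that
\[
y\ge f(k),\qquad y\in V_0\cap\dots\cap V_k,\qquad g(y)=S\rest k.
\]
Such a number exists by part (d) of the lemma. The construction is computable from $S$, so $A\leT S$.

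Let $D\in[A]^\w$. Then $p_D\ge f$, so using $D$ we can enumerate the graph of $g$. By evaluating $g$ on $D$ we obtain infinitely many initial segments of $S$. So we compute $S$, and from it $A$. The procedure does not depend on $D$. Hence $A$ is uniformly introreducible and $A\equiv_{\mathrm T}S$.

By part (c), $A\subseteq^*V$ for every $V\in\FF$. By part (b), $\FF$ measures every hyperarithmetic set. So Lemma~\ref{lem:bound} applies to every $C\in[A]^\w$, with $Y=\emptyset$ and any ordinal $\alpha$. It shows that every set yielded on $C$ is hyperarithmetic. On the other hand, $A$ is cohesive for the hyperarithmetic sets, so $C$ is not hyperarithmetic. Thus $C$ is not classical.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Clearly (1) implies (2). By Spector's theorem and Theorem~\ref{thm:positive}, (3) implies (1). If (3) fails and $X\in\mathbf d$, then $X\oplus\KO\in\mathbf d$. Theorem~\ref{thm:negative}, applied to the Turing degree of this set, shows that (2) fails.
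\end{proof}

\section{Uniformity in the enumeration degrees}\label{sec:edegree}

Suppose that $A\equiv_eB$ and that $B$ is uniformly introenumerable. Choose enumeration operators such that $B=\Gamma(A)$, $A=\Delta(B)$, and $\Theta(D)=B$ for all $D\in[B]^\w$. Let $\Lambda=\Delta\circ\Theta\circ\Gamma$. Then
\begin{equation}\label{eq:uniform}\tag{$*$}
\Gamma(A)\text{ is infinite, and }\Lambda(Y)=A\text{ for all }Y\subseteq A\text{ such that }\Gamma(Y)\text{ is infinite.}
\end{equation}
So to prove Theorem~\ref{thm:edegree}, it is enough to defeat \eqref{eq:uniform} for every pair $(\Gamma,\Lambda)$.

The plan is to build a proper subset $Y$ of $A$ which these two operators cannot distinguish from a possible outcome of the whole construction. The difficulty is that every infinite subset of $Y$ must still enumerate $A$, while $\Gamma$ restricts our choice of the elements of $Y$. If the information carried by a number could be computed from that number, then $\Gamma$ could insist on numbers which carry none. We therefore use a c.e.\ coding, in which information can be attached to a number after $\Gamma$ has selected it.

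\subsection{A flexible coding}

A \emph{request} is a function $r$ with finite domain $\dom r\subseteq\w$, whose values are finite subsets of $\w\times\w$. It lies \emph{beyond} $m$ if every element of $\dom r$ is greater than $m$. Given sets $W(a)\subseteq\w\times\w$ for $a\in\w$, we say that $r$ is \emph{available} if $W(a)\subseteq r(a)$ for all $a\in\dom r$. It is \emph{granted} if $W(a)=r(a)$ for all $a\in\dom r$.

The following is a simple form of genericity for c.e.\ sets, in the spirit of Maass \cite{Maass}.

\begin{lemma}\label{lem:flexible}
There is a uniformly c.e.\ sequence of finite sets $W(a)\subseteq\w\times\w$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $W(a)=\emptyset$ for infinitely many $a$;
\item if a c.e.\ set of requests contains available requests beyond every $m$, then it contains a granted request.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\RR_e)$ list the c.e.\ sets of requests. We use a finite injury construction, starting with all $W(a)$ empty. At any stage, an index $e$ may \emph{hold} a request, together with a number $\rho_e$.

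At stage $s$, look for the least $e\le s$ which holds nothing, and for which some request $r$ enumerated into $\RR_e$ so far is currently available, lies beyond $e$, and lies beyond every $\rho_i$ held by an index $i<e$. If there is such an $e$, take the first such $r$, and enlarge $W(a)$ to $r(a)$ for each $a\in\dom r$. Let $e$ hold $r$, together with a number $\rho_e>s$ greater than all numbers used so far. All indices greater than $e$ drop what they hold.

By induction, each index acts only finitely often. Only indices $e<a$ change $W(a)$, so $W(a)$ is finite. Suppose that $e$ holds $r$ and $\rho_e$ permanently. Then no smaller index acts again, and larger indices act only beyond $\rho_e$. So $r$ is granted and $W(\rho_e)=\emptyset$.

A request which is available at the end is available at every stage. So if $\RR_e$ satisfies the hypothesis of (b), then $e$ eventually holds a request permanently. This proves (b). It also proves (a), because the hypothesis of (b) holds for each of the infinitely many indices of the set of all requests.
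\end{proof}

Fix such a sequence. We write $W_k(a)=\{x:(k,x)\in W(a)\}$, and similarly $r_k(a)$. For any $k$ and $b$, the map
\begin{equation}\label{eq:operator}\tag{$**$}
D\longmapsto\bigcup\{W_k(a):a\in D,\ a>b\}
\end{equation}
is an enumeration operator. These are the operators which will enumerate $A$ from its infinite subsets.

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:edegree}]
A \emph{condition} is a pair $(E,b)$, where $b\in\w$ and $E\subseteq[0,b]$. A finite set $E'\supseteq E$ is a \emph{$b$-extension} of $E$ if every $a\in E'\setminus E$ satisfies
\[
a>b\qquad\text{and}\qquad W_k(a)\subseteq E'\text{ for all }k\le b.
\]
A condition $(E',b')$ \emph{extends} $(E,b)$ if $b'\ge b$ and $E'$ is a $b$-extension of $E$. This relation is transitive.

We build conditions $(E_s,b_s)$, each extending the previous one, with $b_{s+1}>b_s$. We start with $(\emptyset,0)$, and at the end we let $A=\bigcup_sE_s$. Each number $a\in E_{s+1}\setminus E_s$ will be given a \emph{type} $j\le s$, in such a way that:
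\begin{enumerate}[label=(T\arabic*)]
\item $E_j\subseteq W_0(a)$;
\item if $j<s$, then $E_s\subseteq W_{b_j+1}(a)$.
\end{enumerate}

Let $(\Gamma_j,\Lambda_j)$ list all pairs of enumeration operators. Once $(E_j,b_j)$ has been defined, call a finite set $Y$ \emph{$j$-good} if it is a $b_j$-extension of $E_j$, and $E_j\subseteq W_0(a)$ for all $a\in Y\setminus E_j$. Some indices $j$ will be declared \emph{active}. For each of them we maintain a $j$-good subset $Y_j$ of the part of $A$ built so far.

Stage $s$ begins with the condition $(E_s,b_s)$, and has three steps.

\smallskip
\noindent\emph{Step 1.} We follow the first of these cases which applies.
\begin{enumerate}[label=(\arabic*)]
\item There are an $s$-good set $Y$ and a number $x\in\Lambda_s(Y)\setminus Y$. We pass to a condition $(Y,b)$ with $b\ge b_s$ and $b\ge x$.
\item There are a number $m$ and a condition $(Y,b)$, with $Y$ $s$-good and $b\ge b_s$, such that $|\Gamma_s(Y')|\le m$ for every $b$-extension $Y'$ of $Y$. We pass to $(Y,b)$.
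\item Otherwise, we declare $s$ to be active and set $Y_s=E_s$.
\end{enumerate}
Any numbers added in this step get type $s$.

\smallskip
\noindent\emph{Step 2.} We treat each active $j<s$ in turn. Let $(E,b)$ be the current condition. Let $\RR$ be the set of requests $r$ beyond $b$ such that, with $F=\dom r$:
\begin{itemize}
\item $|\Gamma_j(Y_j\cup F)|>s$;
\item $E_j\subseteq r_0(a)$ and $E_s\subseteq r_{b_j+1}(a)$ for all $a\in F$;
\item $r_k(a)\subseteq Y_j\cup F$ for all $a\in F$ and $k\le b_j$;
\item $r_k(a)\subseteq E\cup F$ for all $a\in F$ and $k\le b$.
\end{itemize}
The parameters in this definition are finite, so $\RR$ is c.e.

We show that $\RR$ contains an available request beyond any $b'\ge b$. Case (2) failed at stage $j$, and $Y_j$ is $j$-good. So there is a $b'$-extension $Y'$ of $Y_j$ with $|\Gamma_j(Y')|>s$. For $a\in Y'\setminus Y_j$, let
\[
r(a)=W(a)\cup(\{0\}\times E_j)\cup(\{b_j+1\}\times E_s).
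\]
This request is available and lies beyond $b'$. It belongs to $\RR$, because $E_j\subseteq Y_j\subseteq E$ and $E_s\subseteq E$, and because $E_s$ is added only in a coordinate greater than $b_j$.

By Lemma~\ref{lem:flexible}, $\RR$ contains a granted request. Let $F$ be its domain. Then $Y_j\cup F$ is $j$-good, and $E\cup F$ is a $b$-extension of $E$. We add $F$ to both $Y_j$ and $E$, and increase $b$ so as to obtain a condition. The elements of $F$ get type $j$.

\smallskip
\noindent\emph{Step 3.} Let $(E,b)$ be the current condition. Consider the requests with domain a single number $a>b$ and value $\{0\}\times E_s$. By Lemma~\ref{lem:flexible}(a), infinitely many of them are available, so one of them is granted. Add the corresponding number $a$ to $E$, with type $s$. Let $E_{s+1}$ be the resulting set, and choose $b_{s+1}>a$.

\smallskip
This completes the construction. Each step extends the current condition and respects (T1) and (T2). Step 3 makes $A$ infinite. By the definition of extension,
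\begin{equation}\label{eq:safe}\tag{$\dagger$}
\text{if } a\in A,\ a>b_s\text{ and }k\le b_s,\text{ then }W_k(a)\subseteq A.
\end{equation}

\begin{claim}
$A\le_eD$ for every $D\in[A]^\w$.
\end{claim}

\begin{proof}
Suppose first that the types of the elements of $D$ are unbounded. Apply the operator \eqref{eq:operator} with $k=b=0$. Its value at $D$ is contained in $A$ by \eqref{eq:safe}, and contains every $E_j$ by (T1).

Otherwise, $D$ has infinitely many elements of some one type $j$. Only finitely many numbers are added at each stage, so these elements are added at unboundedly many stages. Apply \eqref{eq:operator} with $k=b_j+1$ and $b=b_{j+1}$. Since $k\le b_{j+1}$, the value is contained in $A$ by \eqref{eq:safe}. It contains every $E_s$ by (T2).
\end{proof}

\begin{claim}
No pair $(\Gamma_j,\Lambda_j)$ satisfies \eqref{eq:uniform}.
\end{claim}

\begin{proof}
Consider Step 1 of stage $j$. In case (1), all numbers added later are greater than $x$, so $x\in\Lambda_j(A)\setminus A$. In case (2), every later $E_s$ is a $b$-extension of $Y$, so $\Gamma_j(A)$ has at most $m$ elements.

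In case (3), let $Y\subseteq A$ be the union of the successive values of $Y_j$. Step 2 makes $\Gamma_j(Y)$ infinite. Each value of $Y_j$ is $j$-good, and case (1) failed, so each value satisfies $\Lambda_j(Y_j)\subseteq Y_j$. Hence $\Lambda_j(Y)\subseteq Y$. The number added in Step 3 of stage $j$ is in $A$ but not in $Y$, and so $\Lambda_j(Y)\ne A$.
\end{proof}

The two claims prove the theorem.
\end{proof}

\end{document}
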